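\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathtools,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SO}{SO}

\begin{document}

\title{Small Spectrahedra between Derivative Relaxations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the size of linear matrix inequalities, without auxiliary variables, for the hyperbolicity cones of the elementary symmetric polynomials $e_d$ in $n$ variables. The known descriptions have exponential size in middle degrees. We prove that a spectrahedron of size polynomial in $n$ lies between the cones of $e_{d'}$ and $e_d$ whenever $\sqrt{d'}\ge\sqrt d+1$. The same holds for the derivative relaxations of the positive semidefinite cone. Hence the cone of $e_d$ has an approximate description of polynomial size with error $O(d^{-1/2})$. In contrast, pencils of graph Laplacians need exponential size, even for this approximate problem. For exact descriptions by arbitrary pencils we obtain the lower bound $d(n-d+1)/2$. Whether polynomial size suffices for these remains open.
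\end{abstract}

\maketitle

\section{Introduction}

A \emph{spectrahedral cone of size $B$} is the solution set of an inequality
\[
x_1A_1+\dots+x_nA_n\succeq0,
\]
where $A_1,\dots,A_n$ are real symmetric $B\times B$ matrices. The generalized Lax conjecture predicted that every hyperbolicity cone has this form. It was recently disproved~\cite{OpenAI}, although it holds for strictly hyperbolic polynomials~\cite{KN} and for several classical families. For these, one would like to know how large the matrices have to be.

The basic example is the elementary symmetric polynomial $e_d$ in $n$ variables. Its hyperbolicity cones $\Lambda_1\supset\dots\supset\Lambda_n$ are Renegar's derivative relaxations of the nonnegative orthant~\cite{Renegar}. Br\"and\'en~\cite{Branden} proved that they are spectrahedral, using graph Laplacians of size $n^{O(d)}$. Raghavendra, Ryder, Srivastava and Weitz~\cite{RRSW} showed that certain perturbations of $e_d$ require size $(n/d)^{\Omega(d)}$, even if an error of $n^{-4nd}$ is allowed. They left open whether $e_d$ itself has a small description.

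\subsection*{Main results}
We give a positive answer to the approximate form of this question. Our main result (Theorem~\ref{thm:main}) provides a spectrahedral cone $\cS$ of size polynomial in $n$, with an exponent independent of $d$, such that
\[
\Lambda_{d'}\subset\cS\subset\Lambda_d\qquad\text{whenever }\sqrt{d'}\ge\sqrt d+1 .
\]
We prove it more generally for the derivative relaxations of the positive semidefinite cone. The first step is to show that a single barrier function locates a point in Renegar's hierarchy, up to a change of $1$ in $\sqrt d$ (Theorem~\ref{thm:barrier}). The second step is to approximate the superlevel sets of this function by compressing $X\otimes I_r$ to random subspaces.

We then prove two lower bounds. If the coefficients of the pencil are graph Laplacians, or more generally scaled diagonally dominant matrices, then the inclusions above force exponential size in middle degrees (Theorem~\ref{thm:sdd}). This answers the question of~\cite{RRSW} negatively for the class of pencils used by Br\"and\'en. For arbitrary pencils, an exact description of $\Lambda_d$ has size at least $d(n-d+1)/2$ (Theorem~\ref{thm:general}). We do \emph{not} decide whether exact descriptions of polynomial size exist.

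\subsection*{Related work}
Sanyal~\cite{Sanyal} described $\Lambda_{n-1}$ with matrices of size $n-1$. Kummer~\cite{Kummer} reduced Br\"and\'en's pencil to size $\binom{n}{d-1}$. He also proved that all derivative relaxations of the positive semidefinite cone are spectrahedral, the first one having been treated by Saunderson~\cite{Saunderson}. Sra~\cite{Sra} extended Br\"and\'en's theorem to mixed determinants. The general constructions in these papers have exponential size in middle degrees. Saunderson and Parrilo~\cite{SP} obtained exact descriptions of polynomial size \emph{with} auxiliary variables. On the side of lower bounds, Kummer~\cite{KummerSize} proved a linear bound for Euclidean balls, which applies to $\Lambda_2$, and Oliveira~\cite{Oliveira} proved a conditional superpolynomial bound for another explicit family.

Our construction rests on the known link between repeated differentiation and free compression~\cite{MSSfree,Steinerberger,HK}. The barrier function is a form of the one of Batson, Spielman and Srivastava~\cite{BSS}. The first half of Theorem~\ref{thm:barrier} is the usual barrier argument, as in~\cite{MSS3}; what we add is a sharp converse. The closest precedent for the random step is the work of Belinschi, Collins and Nechita~\cite{BCN}. For fixed $n$ and $r\to\infty$, they determine the limit of the set of singular value vectors of the unit elements of a random subspace of $n\times r$ matrices. Here $r$ must be polynomial in $n$, and we need inclusions of cones, which also constrain points arbitrarily close to the common boundary. The proof of Theorem~\ref{thm:sdd} adapts the contraction argument for colored graphs of~\cite{GKP}.

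\subsection*{Consequences of the main results}
The cone $\cS$ approximates $\Lambda_d$ with error $O(d^{-1/2})$ in the sense of~\cite{RRSW} (Corollary~\ref{cor:distance}). Therefore, at every fixed accuracy, all the cones $\Lambda_d$ have approximate descriptions of polynomial size (Corollary~\ref{cor:scheme}). The main theorem also passes to the derivative relaxations of any definite determinant (Remark~\ref{rem:sections}). Finally, it restricts possible approaches to the exact problem. A proof of a superpolynomial lower bound for $\Lambda_d$ must use a property that fails for some cone between $\Lambda_{d'}$ and $\Lambda_d$, where $d'-d$ is only about $2\sqrt d$.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes the notation and states the probabilistic results that we use. Section~\ref{sec:barrier} compares the derivative relaxations with the barrier function. Section~\ref{sec:random} contains the construction and its consequences. The lower bounds are proved in Section~\ref{sec:lower}, first for diagonally dominant pencils and then for arbitrary ones.

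\section{Preliminaries}\label{sec:prelim}

\subsection{Derivative relaxations}
We write $\Sym^n$ for the space of real symmetric $n\times n$ matrices. The Frobenius, operator and nuclear norms are denoted by $\|\cdot\|_F$, $\|\cdot\|_{\mathrm{op}}$ and $\|\cdot\|_*$. For $T\subset[n]=\{1,\dots,n\}$, the vector $\one_T\in\R^n$ is the indicator of $T$, and $\one=\one_{[n]}$.

Given $X\in\Sym^n$, define $e_j(X)$ by
\[
P_X(z)\coloneqq\det(I+zX)=\sum_{j=0}^ne_j(X)z^j .
\]
We identify $x\in\R^n$ with $\diag(x)$. For $1\le d\le n$, put
\[
K_d\coloneqq\{X\in\Sym^n : e_1(X)\ge0,\dots,e_d(X)\ge0\},\qquad
\Lambda_d\coloneqq K_d\cap\R^n .
\]
The following facts are standard~\cite{Garding,Renegar}. The set $K_d$ is the hyperbolicity cone of $e_d$ in the direction $I$. It is a closed convex cone that contains the positive semidefinite cone $K_n$. Its interior is
\begin{equation}\label{eq:interior}
K_d^\circ=\{X : e_1(X)>0,\dots,e_d(X)>0\}=\{X : e_d(X+tI)>0\text{ for all }t\ge0\}.
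\end{equation}
The same formulas describe the interior of $\Lambda_d$ in $\R^n$.

Following~\cite{RRSW}, we say that two closed cones are at \emph{distance at most $\eta$} if every point of norm at most $1$ in either cone is within distance $\eta$ of the other cone. On $\Sym^n$ we use the Frobenius norm. An intersection of spectrahedral cones is spectrahedral, and the sizes add.

\subsection{Random subspaces}
A \emph{random subspace} of given dimension is always distributed according to the orthogonally invariant probability measure. We need a form of Gordon's theorem~\cite{Gordon}.

\begin{proposition}\label{prop:gordon}
Let $\Omega$ be a nonempty closed subset of the unit sphere of $\R^N$. Put $w=\E\max_{u\in\Omega}\langle g,u\rangle$, where $g$ is a standard Gaussian vector. If $\sqrt\ell\ge w+3$, then a random subspace of codimension $\ell$ meets $\Omega$ with probability at most $1/4$.
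\end{proposition}

Indeed, let $G$ be a standard Gaussian $\ell\times N$ matrix. Gordon's inequality gives $\E\min_{u\in\Omega}\|Gu\|\ge\sqrt\ell-1-w\ge2$. The minimum is a $1$-Lipschitz function of $G$, so it vanishes with probability at most $e^{-2}$. We also use the classical bound $\E\|\Gamma\|_{\mathrm{op}}\le\sqrt n+\sqrt r$ for a standard Gaussian $n\times r$ matrix $\Gamma$, and concentration on the rotation group~\cite{GM}.

\begin{proposition}\label{prop:concentration}
There are absolute constants $C_0,c_0>0$ with the following property. Let $N\ge3$, let $F\colon\SO(N)\to\R$ be $\beta$-Lipschitz for the Frobenius norm, and let $a$ be a median of $F$ for the Haar measure. Then, for all $\tau>0$,
\[
\Prob(|F-a|\ge\tau)\le C_0\exp(-c_0N\tau^2/\beta^2).
\]
\end{proposition}

\subsection{Semialgebraic families}
A family of sets \emph{shatters} a finite set if it cuts out every subset of it. Its \emph{VC dimension} is the largest size of a shattered set. The first statement below is a consequence of Warren's bound, see~\cite{GJ}. The second is the $\varepsilon$-net theorem~\cite{HW,BEHW} with $\varepsilon=1/4$.

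\begin{proposition}\label{prop:nets}
\leavevmode
\begin{enumerate}
\item If $h\ge p$, then $h$ real polynomials of degree at most $D$ in $p$ variables realize at most $(8eDh/p)^p$ sign vectors in $\{-1,0,1\}^h$.
\item Let $\nu$ be a Borel probability measure on a semialgebraic set $\cG$. Consider a semialgebraic family of subsets of $\cG$ of VC dimension at most $v$, where $v\ge1$. Then some set of $O(v)$ points of $\cG$ meets every member of the family of measure at least $1/4$. The implied constant is absolute.
\end{enumerate}
\end{proposition}

\section{A barrier function for the derivative relaxations}\label{sec:barrier}

Let $P$ be a real-rooted polynomial with $P(0)>0$, and write $P(z)=P(0)\prod_i(1+x_iz)$. We call $z>0$ \emph{admissible} for $P$ if $P$ is positive on $[0,z]$, that is, if $1+x_iz>0$ for all $i$. Define
\[
m_P(z)\coloneqq\frac{zP'(z)}{P(z)}=\sum_i\frac{x_iz}{1+x_iz},\qquad
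\kappa(P)\coloneqq\sup_{z\text{ admissible}}m_P(z).
\]
Letting $z\to0$ shows that $\kappa(P)\ge0$. This section is devoted to the following comparison.

\begin{theorem}\label{thm:barrier}
Let $P$ be real-rooted with $P(0)>0$, and let $d\ge1$ be an integer.
\begin{enumerate}
\item If $\kappa(P)>d-1$, then the coefficients of $z,\dots,z^d$ in $P$ are positive.
\item If these coefficients are positive, then $\kappa(P)\ge(\sqrt d-1)^2$.
\end{enumerate}
\end{theorem}

In the next two lemmas we fix an admissible $z$ and use the notation
\[
p_i=\frac{x_iz}{1+x_iz},\qquad m=\sum_ip_i=m_P(z),\qquad u=\Bigl(\sum_ip_i^2\Bigr)^{1/2}.
\]
We assume that $m>0$, so that $u>0$ as well.

\begin{lemma}\label{lem:derivative}
We have $P'(0)>0$, the point $z$ is admissible for $P'$, and
\[
m_{P'}(z)=m-\frac{u^2}{m},\qquad z\,\frac{d}{dz}m_P(z)=m-u^2 .
\]
\end{lemma}

\begin{proof}
The function $P'/P$ is nonincreasing on $[0,z]$ and positive at $z$. Thus $P'$ is positive on $[0,z]$. The first formula follows from $z^2P''(z)/P(z)=\sum_{i\ne j}p_ip_j=m^2-u^2$. The second follows from $z\,dp_i/dz=p_i(1-p_i)$.
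\end{proof}

\begin{lemma}\label{lem:two-moments}
We have $\bigl(\sqrt{\kappa(P)}+1\bigr)^2\ge m+1+u+m/u$.
\end{lemma}

\begin{proof}
Let $-1<s<1/u$. The identity
\[
1+x_iz(1+s)=(1+x_iz)(1+sp_i)
\]
and the bound $p_i\ge-u$ show that $z(1+s)$ is admissible if $s\ge0$. For $s<0$ it is admissible because it lies in $(0,z)$. So $1+sp_i>0$ in both cases, and
\[
\frac{s}{1-su}-\frac{s}{1+sp_i}=\frac{s^2(p_i+u)}{(1-su)(1+sp_i)}\ge0 .
\]
Consequently,
\[
\kappa(P)\ge m_P\bigl(z(1+s)\bigr)
=(1+s)\Bigl(m-\sum_i\frac{sp_i^2}{1+sp_i}\Bigr)
\ge(1+s)\Bigl(m-\frac{su^2}{1-su}\Bigr).
\]
Put $\theta=u(1+s)/(1+u)$, which ranges over $(0,1)$, and put
\[
H=\frac{(m+u)(1+u)}{u}=m+1+u+\frac mu>1 .
\]
Since $1-su=(1+u)(1-\theta)$, our lower bound equals $H\theta-\theta/(1-\theta)$. At $\theta=1-H^{-1/2}$ its value is $(\sqrt H-1)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
Both parts are proved by induction on $d$, using the fact that $P'$ is real-rooted.

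For (1), choose a value $k>d-1$ that $m_P$ takes at an admissible point, and let $z$ be the smallest such point. Since $m_P(0)=0<k$, the derivative of $m_P$ at $z$ is nonnegative. Lemma~\ref{lem:derivative} gives $P'(0)>0$ and $u^2\le m=k$, hence $\kappa(P')\ge k-1>d-2$. If $d=1$ we are done. Otherwise we apply the induction hypothesis to $P'$.

Part (2) is trivial for $d=1$. Let $d\ge2$. Then $P'(0)$ and $P''(0)$ are positive, so $\kappa(P')>0$. Take any $z$ admissible for $P'$ such that $m_1\coloneqq m_{P'}(z)>0$. As $P'$ is positive on $[0,z]$, the point $z$ is admissible for $P$ and $m>0$. By Lemma~\ref{lem:derivative},
\[
m_1=m-\frac{u^2}{m}=\Bigl(\frac mu-1\Bigr)\Bigl(u+\frac{u^2}{m}\Bigr),
\]
and both factors are positive. Lemma~\ref{lem:two-moments} and the inequality of arithmetic and geometric means yield
\[
\bigl(\sqrt{\kappa(P)}+1\bigr)^2\ge m_1+2+\Bigl(\frac mu-1\Bigr)+\Bigl(u+\frac{u^2}{m}\Bigr)\ge\bigl(\sqrt{m_1}+1\bigr)^2+1 .
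\]
Taking the supremum over $z$ and using the induction hypothesis, we obtain
\[
\bigl(\sqrt{\kappa(P)}+1\bigr)^2\ge\bigl(\sqrt{\kappa(P')}+1\bigr)^2+1\ge d.\qedhere
\]
\end{proof}

\begin{example}
The bound in (2) is the best one that does not depend on the degree of $P$. Fix $H>d$ and take $P(z)=(1-z)(1+Hz/N)^N$. As $N\to\infty$, the coefficient of $z^j$ tends to $H^{j-1}(H-j)/j!$, which is positive for $j\le d$. On the other hand, $m_P(z)\le Hz-z/(1-z)\le(\sqrt H-1)^2$ on $(0,1)$.
\end{example}

For $X\in\Sym^n$ we abbreviate $m_{P_X}$ and $\kappa(P_X)$ to $m_X$ and $\kappa(X)$. A point $z>0$ is admissible exactly when $I+zX\succ0$, and then
\begin{equation}\label{eq:trace}
m_X(z)=n-\tr(I+zX)^{-1}.
\end{equation}
The number $\kappa(X)$ is unchanged by positive scaling and by orthogonal conjugation, and $\kappa(X\otimes I_r)=r\kappa(X)$. If $X$ is not positive semidefinite, then the admissible interval is bounded and $m_X$ tends to $-\infty$ at its right end. In that case $m_X$ takes every value in $(0,\kappa(X)]$.

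\section{Spectrahedra from random subspaces}\label{sec:random}

We now come to the main theorem.

\begin{theorem}\label{thm:main}
Let $1\le d<n$. There is a spectrahedral cone $\cS\subset\Sym^n$ of size $O(n^{15}\log n)$ such that
\[
K_n\cup\{X : \kappa(X)\ge d\}\subset\cS\subset K_d .
\]
The implied constant is absolute. In particular, $K_{d'}\subset\cS\subset K_d$ for every $d'\le n$ with $\sqrt{d'}\ge\sqrt d+1$.
\end{theorem}

The statement about $\Lambda_d$ in the introduction follows by restriction to diagonal matrices. We have not tried to optimize the exponent.

To a subspace $L\subset\R^{n\times r}$ we associate the cone
\[
\cS_L\coloneqq\{X\in\Sym^n : \tr(U^\top XU)\ge0\text{ for all }U\in L\}.
\]
It is spectrahedral of size $\dim L$ and contains $K_n$. For the rest of the section, $r$ is the smallest even integer above $Cn^{12}$, where $C$ is a sufficiently large absolute constant, and $L$ is a random subspace of dimension
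\[
D\coloneqq(d-\tfrac12)r .
\]

\subsection{Matrices with a large barrier value}
We call $L$ \emph{good} if $\|U\|_*^2\ge(n-d)\|U\|_F^2$ for all $U\in L$.

\begin{lemma}\label{lem:good}
The subspace $L$ is good with probability at least $3/4$. If $L$ is good, then $\cS_L$ contains every $X$ with $\kappa(X)\ge d$.
\end{lemma}

\begin{proof}
Let $\Omega=\{U : \|U\|_F=1,\ \|U\|_*\le\sqrt{n-d}\}$. The nuclear and operator norms are dual, so the quantity $w$ of Proposition~\ref{prop:gordon} is at most $\sqrt{n-d}\,(\sqrt r+\sqrt n)$. The codimension of $L$ is $\ell=(n-d+\frac12)r$. Therefore
\[
\sqrt\ell-w\ge\frac{\sqrt r}{4\sqrt n}-n\ge3 .
\]
With probability at least $3/4$, the subspace $L$ misses $\Omega$, and it is then good.

Let $L$ be good and $\kappa(X)\ge d$. We may assume that $X$ is not positive semidefinite. By~\eqref{eq:trace}, there is $z>0$ such that $Z=I+zX$ is positive definite and $\tr Z^{-1}=n-d$. For $U\in L$, H\"older's inequality gives
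\[
(n-d)\|U\|_F^2\le\|U\|_*^2\le\|Z^{-1/2}\|_F^2\,\|Z^{1/2}U\|_F^2=(n-d)\bigl(\|U\|_F^2+z\tr(U^\top XU)\bigr).
\]
Hence $\tr(U^\top XU)\ge0$.
\end{proof}

\subsection{Matrices outside the derivative relaxation}
We next show that a fixed matrix outside $K_d$ is likely to lie outside $\cS_L$.

\begin{proposition}\label{prop:exclude}
If $X\notin K_d$, then $\Prob(X\in\cS_L)<1/2$.
\end{proposition}

The proof uses the expected determinant of a random compression. The first lemma shows that rare events cannot change the sign of this expectation when the entries lie in a moderate range. The second lemma reduces the problem to such a range.

\begin{lemma}\label{lem:determinant}
There is an absolute constant $C_2$ with the following property. Let $0<\delta\le M$, let $N\ge C_2(M/\delta)^4$, and let $Y\in\Sym^N$ satisfy $\|Y\|_{\mathrm{op}}\le M$. Suppose that the quadratic form of $Y$ is nonnegative on a random subspace of dimension $k\ge1$ with probability at least $1/2$. Then $\kappa(Y+\delta I)\ge(\sqrt k-1)^2$.
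\end{lemma}

\begin{proof}
Put $\rho=M/\delta\ge1$. For $O\in\SO(N)$, let $A(O)$ be the leading $k\times k$ block of $O^\top YO$. Then
\[
\|A(O)-A(O')\|_F\le2M\|O-O'\|_F .
\]
Take $O$ Haar distributed, and let $\lambda_1\le\dots\le\lambda_k$ be the eigenvalues of $A=A(O)$. The function $\lambda_1$ is $2M$-Lipschitz and, by hypothesis, has a nonnegative median. By Proposition~\ref{prop:concentration}, the event $\mathcal B=\{\lambda_1<-\delta/2\}$ satisfies
\begin{equation}\label{eq:bad}
\Prob(\mathcal B)\le C_0\exp\bigl(-c_0N/(16\rho^2)\bigr).
\end{equation}

Fix $t\ge\delta$ and define
\[
F=\sum_{j=1}^k\log\max\bigl(|\lambda_j+t|,\delta/2\bigr).
\]
Each summand is a $(2/\delta)$-Lipschitz function of $\lambda_j$. By the Hoffman--Wielandt inequality, $F$ is a $4\rho\sqrt N$-Lipschitz function of $O$. If $a$ is a median of $F$, it follows that $\Prob(F-a\ge\tau)\le C_0\exp(-c_0\tau^2/(16\rho^2))$. Integrating this bound, we get
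\begin{equation}\label{eq:second}
\E e^{2F}\le e^{2a+C_1\rho^2}
\end{equation}
for an absolute constant $C_1$. We also have $\E e^F\ge e^a/2$.

Outside $\mathcal B$ we have $\det(A+tI)=e^F$, and everywhere we have $\det(A+tI)\ge-e^F$. The Cauchy--Schwarz inequality, together with~\eqref{eq:bad} and~\eqref{eq:second}, gives
\[
\E\det(A+tI)\ge\E e^F-2\bigl(\Prob(\mathcal B)\,\E e^{2F}\bigr)^{1/2}
\ge e^a\Bigl(\frac12-2\sqrt{C_0}\,\exp\Bigl(\frac{C_1\rho^2}{2}-\frac{c_0N}{32\rho^2}\Bigr)\Bigr).
\]
This is positive if $C_2$ is large enough, whatever the value of $t\ge\delta$.

The principal $k\times k$ minors of $O^\top(Y+tI)O$ are identically distributed, and their sum is $e_k(Y+tI)$. Thus
\[
e_k(Y+tI)=\binom Nk\,\E\det(A+tI)>0\qquad\text{for all }t\ge\delta .
\]
By~\eqref{eq:interior}, the numbers $e_1(Y+\delta I),\dots,e_k(Y+\delta I)$ are positive. Theorem~\ref{thm:barrier}(2) concludes the proof.
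\end{proof}

\begin{lemma}\label{lem:truncate}
Let $x\in\R^n$ satisfy $\min_ix_i=-1$ and $\kappa(x)\le d-1$. Put $M=400n^2$ and $\delta=1/(20n)$. Let $s$ be the number of entries of $x$ larger than $M$, and let $y\in\R^{n-s}$ consist of the other entries. Then $s\le d-1$ and
\[
\kappa(y+\delta\one)\le d-s-\tfrac34 .
\]
\end{lemma}

\begin{proof}
The admissible interval of both $x$ and $y$ is $(0,1)$. If $\delta\le z<1$, each deleted entry contributes at least $1-1/(M\delta)=1-1/(20n)$ to $m_x(z)$. Hence
\[
m_y(z)\le d-1-s+\tfrac1{20}\qquad(\delta\le z<1).
\]
Let $0<z<\delta$. The nonnegative entries of $y$ contribute no more to $m_y(z)$ than to $m_y(\delta)$. The negative entries contribute at most $0$ to $m_y(z)$, and at least $-n\delta/(1-\delta)\ge-1/19$ to $m_y(\delta)$. So $m_y(z)\le m_y(\delta)+1/19$, and
\begin{equation}\label{eq:truncated}
0\le\kappa(y)\le d-1-s+\tfrac1{20}+\tfrac1{19}.
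\end{equation}
Since $s$ is an integer, this forces $s\le d-1$.

Now let $z$ be admissible for $y+\delta\one$, and put $z'=z/(1+z\delta)$. Then
\[
1+z'y_i=(1-z'\delta)\bigl(1+z(y_i+\delta)\bigr)>0 .
\]
Thus $z'$ is admissible for $y$, and in particular $z'<1$. With $n'=n-s$, formula~\eqref{eq:trace} gives
\[
n'-m_{y+\delta\one}(z)=(1-z'\delta)\bigl(n'-m_y(z')\bigr)\ge(1-\delta)\bigl(n'-\kappa(y)\bigr).
\]
Therefore $\kappa(y+\delta\one)\le\kappa(y)+\delta n'\le\kappa(y)+1/20$. The claim follows from~\eqref{eq:truncated}, because $2/20+1/19<1/4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exclude}]
The matrix $X$ is not positive semidefinite, and $\kappa(X)\le d-1$ by Theorem~\ref{thm:barrier}(1). After scaling and conjugating, which does not change $\Prob(X\in\cS_L)$, we may assume that $X=\diag(x)$ with $\min_ix_i=-1$. Let $M,\delta,s,y$ be as in Lemma~\ref{lem:truncate}.

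Let $V\subset\R^{n\times r}$ consist of the matrices whose $i$th row vanishes whenever $x_i>M$. It has dimension $N=(n-s)r\ge r$. On $V$, the form $U\mapsto\tr(U^\top XU)$ has the matrix $Y=\diag(y)\otimes I_r$, and $\|Y\|_{\mathrm{op}}\le M$. Almost surely, $L\cap V$ has dimension
\[
k=D-sr=(d-s-\tfrac12)r\ge1 .
\]
Its law is invariant under the orthogonal group of $V$, so it is a random subspace of $V$.

Suppose that $\Prob(X\in\cS_L)\ge1/2$. Since $M/\delta=8000n^3$, the choice of $r$ allows us to apply Lemma~\ref{lem:determinant} to $Y$. We obtain
\[
\kappa(y+\delta\one)=\frac{\kappa(Y+\delta I)}{r}\ge\frac{k-2\sqrt k}{r}\ge d-s-\frac12-2\sqrt{\frac nr}>d-s-\frac34 .
\]
This contradicts Lemma~\ref{lem:truncate}.
\end{proof}

\subsection{Construction of the pencil}
A few good subspaces suffice to exclude all matrices outside $K_d$ at once.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
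Let $\cG$ be the semialgebraic set of good subspaces of dimension $D$, and let $\nu$ be the law of $L$ conditioned on $L\in\cG$. For $X\in\Sym^n$, put
\[
\cG_X=\{L\in\cG : X\notin\cS_L\}.
\]
Lemma~\ref{lem:good} and Proposition~\ref{prop:exclude} show that $\nu(\cG_X)\ge1/4$ whenever $X\notin K_d$.

We bound the VC dimension of this family. Put $p=n(n+1)/2$, and note that $D\ge p$. For a fixed $L$, membership of $X$ in $\cS_L$ is decided by the signs of the coefficients of a characteristic polynomial. These are $D$ polynomials of degree at most $D$ in the $p$ entries of $X$. If $v$ subspaces are shattered, Proposition~\ref{prop:nets}(1) gives $2^v\le(8eD^2v/p)^p$. Thus $v=O(p\log D)=O(n^2\log n)$.

By Proposition~\ref{prop:nets}(2), there are good subspaces $L_1,\dots,L_q$, with $q=O(n^2\log n)$, such that every $X\notin K_d$ lies outside some $\cS_{L_j}$. The cone $\cS=\bigcap_j\cS_{L_j}$ is contained in $K_d$ and has size $qD=O(n^{15}\log n)$. It contains $K_n$ and, by Lemma~\ref{lem:good}, every $X$ with $\kappa(X)\ge d$.

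Finally, let $\sqrt{d'}\ge\sqrt d+1$. By Theorem~\ref{thm:barrier}(2), every $X\in K_{d'}^\circ$ has $\kappa(X)\ge d$. As $\cS$ is closed, it contains $K_{d'}$.
\end{proof}

We deduce that the trace one slices of $\cS$ and $K_d$ agree up to a homothety of ratio $1+O(d^{-1/2})$ centered at $I/n$.

\begin{corollary}\label{cor:distance}
Let $4\le d<n$, and let $\cS\subset K_d$ be the cone of Theorem~\ref{thm:main}. Then
\[
X+\frac{8}{\sqrt d}\,\frac{\tr X}{n}\,I\in\cS\qquad\text{for all }X\in K_d .
\]
In particular, $\cS$ and $K_d$ are at distance at most $8/\sqrt d$, and so are $\cS\cap\R^n$ and $\Lambda_d$.
\end{corollary}

\begin{proof}
Since $\cS$ is a closed convex cone containing $K_n$, we may assume that $X\in K_d^\circ$ and that $X$ is not positive semidefinite. Put $k=(\sqrt d-1)^2$. By Theorem~\ref{thm:barrier}(2) and~\eqref{eq:trace}, some admissible $z$ satisfies $\tr(I+zX)^{-1}=n-k$. The Cauchy--Schwarz inequality gives $n^2\le(n-k)(n+z\tr X)$, that is, $z\tr X\ge nk/(n-k)$. Hence
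\[
t\coloneqq\frac{d-k}{(n-k)z}\le\frac{d-k}{k}\,\frac{\tr X}{n}\le\frac8{\sqrt d}\,\frac{\tr X}{n},
\]
where we used $d-k\le2\sqrt d$ and $k\ge d/4$.

We have $0<tz<1$. For $z'=z/(1-tz)$, the matrix
\[
I+z'(X+tI)=\frac{I+zX}{1-tz}
\]
is positive definite, and its inverse has trace $(1-tz)(n-k)=n-d$. Thus $\kappa(X+tI)\ge d$ and $X+tI\in\cS$. This proves the first claim, as $I\in\cS$. The bound on the distance follows from $\|(\tr X/n)I\|_F\le\|X\|_F$.
\end{proof}

\begin{corollary}\label{cor:scheme}
For every $\eta\in(0,1)$ and all $1\le d\le n$, there is a spectrahedral cone of size $n^{O(1/\eta^2)}$ at distance at most $\eta$ from $\Lambda_d$.
\end{corollary}

\begin{proof}
If $64/\eta^2\le d<n$, apply Corollary~\ref{cor:distance}. Otherwise, use the exact description of $\Lambda_d$ of size $\binom n{d-1}$ from \cite[Theorem~5.5 and Remark~5.6]{Kummer}.
\end{proof}

\begin{remark}\label{rem:sections}
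Let $A(x)$ be any linear pencil of size $n$ with $A(a)=I$ for some point $a$. The derivative of order $n-d$ of $\det A(x)$ in the direction $a$ is a positive multiple of $e_d(A(x))$, and its hyperbolicity cone is $\{x : A(x)\in K_d\}$. Substituting $A(x)$ for $X$ extends the inclusions of Theorem~\ref{thm:main} to these cones, with the same size.
\end{remark}

\section{Lower bounds}\label{sec:lower}

\subsection{Common kernels}
In this section, $A(x)=\sum_ix_iA_i$ is a pencil of size $B$ such that
\begin{equation}\label{eq:sandwich}
\Lambda_{d'}\subset\{x\in\R^n : A(x)\succeq0\}\subset\Lambda_d
\end{equation}
for some $1\le d\le d'\le n$. Exact descriptions correspond to $d'=d$. As $\Lambda_{d'}$ contains the orthant, every $A_i$ is positive semidefinite. For $T\subset[n]$ we put
\[
F_T\coloneqq\ker A(\one_T)=\bigcap_{i\in T}\ker A_i .
\]

\begin{lemma}\label{lem:kernels}
If $|T|\ge d'$, then $F_T=F_{[n]}$. If $|T|<d$, then $F_T\ne F_{[n]}$.
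\end{lemma}

\begin{proof}
The equality $F_T=F_{[n]}$ holds if and only if $A(\one_T-\varepsilon\one)\succeq0$ for some $\varepsilon>0$. If $|T|\ge d'$, this is the case because $\one_T$ is interior to $\Lambda_{d'}$. Conversely, the condition implies that $\one_T$ is interior to $\Lambda_d$. Then $e_d(\one_T)>0$, so $|T|\ge d$.
\end{proof}

\subsection{Diagonally dominant pencils}

\begin{definition}
A matrix has \emph{factor width at most two} if it is a sum of matrices $vv^\top$, where each vector $v$ has at most two nonzero entries.
\end{definition}

These are exactly the positive semidefinite matrices that become diagonally dominant after a positive diagonal scaling~\cite{BCPT}. They include weighted graph Laplacians and their principal submatrices, and hence the coefficients of the pencils in~\cite{Branden}.

\begin{theorem}\label{thm:sdd}
Suppose that~\eqref{eq:sandwich} holds and that every $A_i$ has factor width at most two. Then
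\[
B\ge\exp\Bigl(\frac{(d-1)(n-d'+1)}{2n}\Bigr).
\]
\end{theorem}

\begin{proof}
Put $\varphi(T)=\dim F_T-\dim F_{[n]}$ and $\alpha=(n-d'+1)/(2n)$. We claim that for every $T$ there is an index $i$ with $\varphi(T\cup\{i\})\le(1-\alpha)\varphi(T)$.

The space $F_T$ is defined by linear equations that involve at most two coordinates each. Join two coordinates if they occur in a common equation. On each connected component, the solution space has dimension at most one. Therefore $F_T$ has a basis of vectors with pairwise disjoint supports.

At least $\varphi(T)$ of these basis vectors lie outside $F_{[n]}$. By Lemma~\ref{lem:kernels}, each such vector $b$ satisfies $b^\top A_ib>0$ for at least $n-d'+1$ indices $i$. By averaging, there is an index $i$ for which the matrix $\bar A_i$ of the form $A_i$ restricted to $F_T$, in our basis, has at least $2\alpha\varphi(T)$ nonzero diagonal entries.

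Because the supports are disjoint, $\bar A_i$ is again a sum of matrices $vv^\top$ with at most two nonzero entries in each $v$. Choose a basis of the range of $\bar A_i$ among these vectors $v$. The union of their supports contains the index of every nonzero diagonal entry. Hence $\bar A_i$ has rank at least $\alpha\varphi(T)$. Its kernel is $F_{T\cup\{i\}}$, which proves the claim.

Starting from the empty set and applying the claim $d-1$ times, we reach a set $T$ with $|T|<d$ and $\varphi(T)\le(1-\alpha)^{d-1}B$. Lemma~\ref{lem:kernels} gives $\varphi(T)\ge1$, so $B\ge e^{\alpha(d-1)}$.
\end{proof}

\begin{example}
Take $n=2d$ large and $d'=\lceil(\sqrt d+1)^2\rceil$. By Theorem~\ref{thm:main}, some pencil of polynomial size satisfies~\eqref{eq:sandwich}. By Theorem~\ref{thm:sdd}, any pencil of Laplacians that does so has size at least $\exp((1/8-o(1))n)$.
\end{example}

\subsection{Arbitrary pencils}
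We now drop the assumption on the coefficients and consider exact descriptions.

\begin{theorem}\label{thm:general}
Let $2\le d<n$. If $\Lambda_d=\{x : A(x)\succeq0\}$, then $B\ge d(n-d+1)/2$.
\end{theorem}

After restricting the pencil to a complement of $F_{[n]}$, we may assume that $A(\one)\succ0$. The interior of $\Lambda_d$ is then $\{x : A(x)\succ0\}$. Put $h=n-d+1$.

\begin{lemma}\label{lem:lorentz}
If $|R|=d-2$, then $\dim F_R\ge h$.
\end{lemma}

\begin{proof}
Identify $\R^{h+1}$ with the vectors $y$ supported outside $R$. The form $A(y)$ is positive definite on $F_R$ if and only if $A(y+t\one_R)\succ0$ for all large $t$. As polynomials in $t$, the quantities $e_j(y+t\one_R)$ have positive leading coefficient for $j\le d-2$. For $j=d-1$ and $j=d$ they have degree at most $d-2$, and the coefficients of $t^{d-2}$ are $e_1(y)$ and $e_2(y)$. Using~\eqref{eq:interior} and taking closures, we see that the pencil restricted to $F_R$ describes
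\[
Q=\{y\in\R^{h+1} : e_1(y)\ge0,\ e_2(y)\ge0\}.
\]

The cone $Q$ is linearly isomorphic to a Lorentz cone. At a nonzero boundary point $y$ of $Q$, there is a nonzero $b\in F_R$ with $b^\top A(y)b=0$. The linear form $y'\mapsto b^\top A(y')b$ is nonzero, is nonnegative on $Q$, and vanishes at $y$. These properties determine it up to a positive factor. It follows that the image of the quadratic map $b\mapsto(b^\top A_jb)_{j\notin R}$ on $F_R$ contains the boundary of the dual cone of $Q$, which has dimension $h$. A polynomial map cannot increase dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Among the sets of size $d-1$, choose $T$ for which $f=\dim F_T$ is minimal. Fix $j\notin T$. For $i\in T$ and $R=T\setminus\{i\}$, the subspaces $F_T$ and $F_{R\cup\{j\}}$ of $F_R$ meet only in $0$, by Lemma~\ref{lem:kernels}. So $\dim F_R\ge2f$. Together with Lemma~\ref{lem:lorentz}, this gives
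\[
\dim\bigl(F_{T\setminus\{i\}}/F_T\bigr)\ge\max(f,h-f).
\]
These $d-1$ subspaces of $\R^B/F_T$ are independent. Indeed, if $b_i\in F_{T\setminus\{i\}}$ and $\sum_{i\in T}b_i\in F_T$, then applying $A_i$ shows that $A_ib_i=0$, so $b_i\in F_T$. Hence
\[
B\ge f+(d-1)\max(f,h-f)\ge h+(d-2)\frac h2=\frac{dh}{2}.\qedhere
\]
\end{proof}

\begin{remark}
The bound equals $n-1$ for $d=2$ and for $d=n-1$. It is attained in both cases, by the usual arrow-shaped pencil of a rotated Lorentz cone and by Sanyal's pencil~\cite{Sanyal}.
\end{remark}

\section{Concluding remarks}
We have shown that the derivative relaxations of the orthant and of the positive semidefinite cone are interleaved with spectrahedra of polynomial size, at intervals of about $2\sqrt d$ in the degree. Pencils of Laplacians cannot achieve this. The exact problem for arbitrary pencils is still open: in middle degree, our lower bound is quadratic and the known upper bound is exponential. An intermediate question is whether a spectrahedron of polynomial size fits between the consecutive cones $\Lambda_{d+1}$ and $\Lambda_d$.

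\end{document}
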